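# A short proof of existence for stationary focusing mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cirant's existence theorem for stationary viscous mean field games with a focusing local coupling on the torus. It rests on two explicit sup-norm estimates, both proved here: a gradient bound from the second derivative test, and a density bound from the heat kernel. The proof needs no energy estimate, Gagliardo–Nirenberg inequality, Bernstein estimate, blow-up or sequence of regularized systems. It also shows that existence for small couplings holds for every growth exponent, not only below the Sobolev-critical one.

## 1. Introduction

Let $\mathbb T=\mathbb R^N/\mathbb Z^N$ with $N\ge1$. We identify functions on $\mathbb T$ with periodic functions on $\mathbb R^N$. Consider the system

$$
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=V(x)-f(m),\\
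-\Delta m-\operatorname{div}\big(m\nabla H(\nabla u)\big)=0,\\
\int m=1,\quad m>0.
\end{cases}\tag{1}
$$

A *solution* on $\mathbb T$ is a triple with $u\in C^2(\mathbb T)$, $\lambda\in\mathbb R$, and $m\in W^{1,p}(\mathbb T)$ for all $p<\infty$. The second equation is understood weakly.

Fix $\gamma>1$ and $\alpha>0$, and put $\gamma'=\gamma/(\gamma-1)$. We assume that $H\in C^1(\mathbb R^N)$, $V\in C^1(\mathbb T)$ and $f\in C^1((0,\infty))$, and that for some positive constants $C_H,C_V,C_f$,

$$
H(p)\ge C_H^{-1}|p|^\gamma-C_H,\qquad H(0)\le C_H,\qquad |\nabla H(p)|\le C_H(|p|^{\gamma-1}+1),\tag{2}
$$

$$
0\le V\le C_V,\qquad 0\le f(s)\le C_f(s^\alpha+1).\tag{3}
$$

**Theorem 1.** *Assume (2) and (3). Then (1) has a solution on $\mathbb T$ in each of the following cases.*

*(a) $\alpha<\gamma'/N$.*

*(b) $\alpha>0$ is arbitrary and $C_f\le c_*$, where $c_*>0$ depends only on $N,\gamma,\alpha,C_H,C_V$.*

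### Previous results

Theorem 1 contains the main theorem of Cirant [6, Theorem 1.1]. In case (b), that theorem requires $\alpha<\gamma'/(N-\gamma')$ when $\gamma'<N$. In both cases it also assumes that $H$ is $C^2$ away from the origin and that

$$
\nabla H(p)\cdot p-H(p)\ge C_H^{-1}|p|^\gamma-C_H.\tag{4}
$$

Continuity of $\nabla H$ at the origin is implicit in [6]; see the remark ending Section 3.

The proof in [6] mollifies the coupling and finds a fixed point in a ball of $L^{\alpha+1}$. This step uses the solvability of the ergodic Hamilton–Jacobi equation. It also uses energy estimates derived from $W^{1,r}$ regularity and the Sobolev and Gagliardo–Nirenberg inequalities. A blow-up argument, which relies on local Bernstein estimates quoted from [13, 16], then bounds $m$ in $L^\infty$. Finally the mollification is removed.

The other approach I know of is variational and is due to Cesaroni and Cirant [4, 5]. It uses the same kind of energy and Bernstein estimates, together with regularization and convex duality. In this way Cirant, Cosenza and Verzini [7] reached the endpoint $\alpha=\gamma'/(N-\gamma')$ for the Neumann problem, under further smallness conditions. See [8, 12] for later work on ground states and mountain-pass solutions. The variational method also identifies solutions as minimizers or critical points of an energy, which is not attempted here.

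### What is new

The main contribution is the proof, which is complete in Sections 2 and 3. It works in the sup norm throughout. For large $M$, it establishes the chain

$$
m\le M\ \Longrightarrow\ |\nabla u|\lesssim M^{\alpha/\gamma}\ \Longrightarrow\ |\nabla H(\nabla u)|\lesssim M^{\alpha/\gamma'}\ \Longrightarrow\ m\lesssim M^{\alpha N/\gamma'}.
$$

Hence, when $\alpha<\gamma'/N$, a truncation of $f$ at a large height $M$ is never active. Both cases of Theorem 1 follow from one scalar inequality, (8) below. No result on Hamilton–Jacobi equations or mean field games is quoted.

The statement is also stronger than that of [6]. It needs neither (4), nor second derivatives of $H$, nor an upper bound on $\alpha$ in case (b). I have not found case (b) for supercritical $\alpha$ in the literature.

For completeness, two appendices prove the other two theorems stated in the introduction of [6]. They are not needed for Theorem 1.

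### Borrowed ideas

Estimating $\nabla u$ and $m$ in terms of each other is the strategy of Pimentel and Voskanyan [16], who treat increasing couplings by the integral Bernstein method and Moser iteration. Gradient bounds with a merely bounded source go back to Lions [15] and Lasry–Lions [13].

Our proof of such a bound doubles the variables with a concave modulus, as in Ishii–Lions [10] and Andrews–Clutterbuck [1]. Related arguments for coercive Hamiltonians appear in [3, 14]. The point here is that one explicit modulus gives the required power of the source in a single step, uniformly in the viscosity. The homotopy in Section 3 is standard, and is used for the Hamilton–Jacobi equation alone in [7].

### Tools

Besides the Morrey and Poincaré inequalities and the Fredholm alternative, we use three textbook facts.

* **Poisson's equation** [9, Chapters 4 and 9]. Let $Sg$ be the zero-mean solution of $-\Delta v=g-\int g$ on $\mathbb T$. Then $S$ is bounded from $L^p$ to $W^{2,p}$ for $1<p<\infty$, and from $C^{0,\theta}$ to $C^{2,\theta}$ for $0<\theta<1$. In particular, $S:C(\mathbb T)\to C^1(\mathbb T)$ is compact.
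* **Harnack's inequality** [9, Theorem 8.20], through the following consequence. If $b$ is bounded, a nonnegative continuous $W^{1,2}$ solution of $\Delta m+\operatorname{div}(bm)=0$ on $\mathbb T$ is either positive or identically zero.
* **Schaefer's theorem** [9, Theorem 11.3]. A continuous compact map $T$ of a Banach space into itself has a fixed point if the set of solutions of $u=\sigma Tu$, $0<\sigma\le1$, is bounded.

## 2. Two sup-norm estimates

Write $\operatorname{osc}g=\sup g-\inf g$.

**Lemma 2 (gradient bound).** *Let $\nu,K,A>0$, and let $H:\mathbb R^N\to\mathbb R$ be any function such that*
$$
H(p)\ge H(0)+2NK\quad\text{for }|p|\ge A.
$$
*If $u\in C^2(\mathbb T)$ and $g:=-\nu\Delta u+H(\nabla u)$ satisfies $\operatorname{osc}g\le K$, then $|\nabla u|\le2A$.*

*Proof.* At a minimum point of $u$ we have $g\le H(0)$. Hence $g\le H(0)+K$ everywhere. Put
$$
\ell=\nu A/K,\qquad \varphi(r)=Ar+A\ell\,(1-e^{-r/\ell})\quad(r\ge0).
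$$
Then $\varphi(0)=0$, $A\le\varphi'\le2A$ and $\nu\varphi''(r)=-Ke^{-r/\ell}$. It suffices to show that
$$
\Phi(x,y):=u(x)-u(y)-\varphi(|x-y|)\le0\quad\text{on }\mathbb R^N\times\mathbb R^N .
$$

Suppose not. Since $u$ is periodic and $\varphi(r)\to\infty$, the function $\Phi$ attains a positive maximum at some $(x,y)$. There $r:=|x-y|>0$. With $\omega=(x-y)/r$, we have
$$
\nabla u(x)=\nabla u(y)=\varphi'(r)\,\omega,
$$
and this vector has length at least $A$.

*Move $x$ alone.* The second derivative test gives
$$
\Delta u(x)\le\varphi''(r)+(N-1)\frac{\varphi'(r)}r\le\frac{2(N-1)A}{r}.
$$
Therefore
$$
K\ge g(x)-H(0)\ge 2NK-2(N-1)K\,\frac{\ell}{r},
$$
which forces $r<\ell$.

*Move both points.* The second derivative test in the direction $(\omega,-\omega)$ gives $u_{\omega\omega}(x)-u_{\omega\omega}(y)\le4\varphi''(r)$. In a direction $(\xi,\xi)$ it gives $u_{\xi\xi}(x)-u_{\xi\xi}(y)\le0$. Summing over an orthonormal basis $\omega,\xi_2,\dots,\xi_N$ yields
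$$
\Delta u(x)-\Delta u(y)\le4\varphi''(r).
$$
The gradients at $x$ and $y$ agree, so $H$ cancels in $g(x)-g(y)$. Thus
$$
K\ge g(x)-g(y)\ge-4\nu\varphi''(r)=4Ke^{-r/\ell}>\frac{4K}{e}>K,
$$
a contradiction. ∎

Next consider, for a given $b\in C(\mathbb T;\mathbb R^N)$, the linear equation
$$
\Delta m+\operatorname{div}(bm)=0\quad\text{in the sense of distributions on }\mathbb T.\tag{5}
$$

**Lemma 3 (density bound).** *Let $|b|\le B$ with $B>0$. If $m\in C(\mathbb T)$ is a probability density solving (5), then*
$$
\|m\|_\infty\le2\,(1+\sqrt N B)^N.
$$

*Proof.* Let $G_s(z)=(4\pi s)^{-N/2}e^{-|z|^2/(4s)}$, and let $*$ denote convolution on $\mathbb R^N$. By (5), $\partial_s(G_s*m)=\Delta G_s*m=-\nabla G_s*(bm)$. Hence
$$
m=G_t*m+\int_0^t\nabla G_s*(bm)\,ds .\tag{6}
$$
By Cauchy–Schwarz, $\int|\nabla G_s|=\frac1{2s}\int|z|G_s\le\sqrt{N/(2s)}$. So the last term of (6) is at most $\sqrt{2Nt}\,B\|m\|_\infty$.

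The sum of a one-dimensional Gaussian over a translate of $\mathbb Z$ is at most its integral plus its maximum. Applying this in each coordinate gives, for every periodic $\rho\ge0$,
$$
G_t*\rho\le\big(1+(4\pi t)^{-1/2}\big)^N\int_{\mathbb T}\rho .\tag{7}
$$
Take $t=1/(8NB^2)$. Then (6) and (7) give $\|m\|_\infty\le(1+\sqrt NB)^N+\frac12\|m\|_\infty$. ∎

## 3. Proof of Theorem 1

We need the classical solvability of (5); see [2, Chapter II]. A proof is included to keep the argument self-contained. The logarithmic device is that of [9, Theorem 8.1].

**Lemma 4.** *For each $b\in C(\mathbb T;\mathbb R^N)$, equation (5) has exactly one continuous solution $m[b]$ with integral $1$. It is positive and lies in $W^{1,p}$ for all $p<\infty$. The map $b\mapsto m[b]$ is continuous in the sup norms.*

*Proof.* Put $L_bm=\operatorname{div}S(bm)$, with $S$ acting on each component. The operator $L_b$ is bounded from $C(\mathbb T)$ to every $W^{1,p}$, $p<\infty$. So it is compact on $C(\mathbb T)$, and it depends continuously on $b$ in operator norm. Equation (5) is equivalent to $(I-L_b)m=\int m$. In particular, continuous solutions lie in every $W^{1,p}$, $p<\infty$.

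No such solution changes sign. Indeed, let $w_\varepsilon=\log(1+m^+/\varepsilon)$. Testing (5) with $1/(\varepsilon+m^+)$ gives
$$
\int|\nabla w_\varepsilon|^2=-\int\frac{m^+}{\varepsilon+m^+}\,b\cdot\nabla w_\varepsilon,
\qquad\text{so}\qquad\|\nabla w_\varepsilon\|_2\le\|b\|_\infty .
$$
If the open set $\{m<0\}$ is nonempty, then $w_\varepsilon$ vanishes on it, and Poincaré's inequality bounds $\|w_\varepsilon\|_2$ uniformly in $\varepsilon$. Letting $\varepsilon\downarrow0$ gives $m^+=0$.

An element of $\ker(I-L_b)$ is a solution with integral $0$, so it vanishes. By the Fredholm alternative, $I-L_b$ is invertible. Thus $m[b]=(I-L_b)^{-1}1$, which depends continuously on $b$. It is nonnegative by the previous paragraph, and positive by Harnack's inequality. ∎

We now solve the system for a bounded coupling, keeping track of its size.

**Proposition 5.** *Assume (2) and $V\in C^1(\mathbb T)$. Let $h:(0,\infty)\to\mathbb R$ be locally Lipschitz, with $\operatorname{osc}V+\operatorname{osc}h\le K$ for some $K\ge1$. Then (1), with $h$ in place of $f$, has a solution satisfying*
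$$
\|\nabla H(\nabla u)\|_\infty\le C_0K^{1/\gamma'},\qquad \|m\|_\infty\le C_0K^{N/\gamma'},
$$
*where $C_0\ge1$ depends only on $N,\gamma,C_H$.*

*Proof.* For $w\in C^1(\mathbb T)$ define
$$
m_w=m[\nabla H(\nabla w)],\qquad Tw=S\big(V-h(m_w)-H(\nabla w)\big).
$$
By Lemma 4, and since $\min m_w>0$, the argument of $S$ depends continuously on $w$ in the sup norm. It is bounded on bounded sets because $h$ is bounded. Hence $T:C^1(\mathbb T)\to C^1(\mathbb T)$ is continuous and compact.

Suppose that $u=\sigma Tu$ with $0<\sigma\le1$. Then $\nabla u$ and $m_u$ lie in $W^{1,p}$ for all $p<\infty$, and $m_u>0$. So $V-h(m_u)-H(\nabla u)$ is Hölder continuous; call its mean $\lambda$. It follows that $u\in C^2(\mathbb T)$ and
$$
-\sigma^{-1}\Delta u+H(\nabla u)+\lambda=V-h(m_u).
$$
By (2) and $K\ge1$, Lemma 2 applies with
$$
\nu=1/\sigma,\qquad A=\big(2C_H(C_H+N)K\big)^{1/\gamma}.
$$
Thus $|\nabla u|\le2A$. Since $\int u=0$, this bounds $u$ in $C^1(\mathbb T)$ independently of $\sigma$.

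Schaefer's theorem gives a fixed point $u=Tu$. By the previous paragraph with $\sigma=1$, the triple $(u,\lambda,m_u)$ is a solution, and
$$
|\nabla H(\nabla u)|\le C_H\big((2A)^{\gamma-1}+1\big)\le C(N,\gamma,C_H)\,K^{1/\gamma'}.
$$
Lemma 3 now gives the bound on $m_u$. ∎

**Proof of Theorem 1.** For $M>0$, apply Proposition 5 with
$$
h(s)=f(\min\{s,M\}),\qquad K=1+C_V+C_f(M^\alpha+1).
$$
The resulting triple satisfies $m\le M$, and therefore solves (1), as soon as
$$
C_0\big(1+C_V+C_f(M^\alpha+1)\big)^{N/\gamma'}\le M.\tag{8}
$$

(a) If $\alpha N/\gamma'<1$, then (8) holds for all large $M$.

(b) For any $\alpha>0$, take $M=C_0(2+C_V)^{N/\gamma'}$. Then (8) holds whenever $C_f\le c_*:=1/(M^\alpha+1)$. ∎

**Remark (the origin).** The hypothesis in [6] is written $H\in C^2(\mathbb R^N\setminus\{0\})$. However, $\nabla H$ is evaluated there at every $p$, and its continuity is used in passing to the limit. So $H\in C^1(\mathbb R^N)$ is understood.

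The statement would in fact be false if $H$ could have a corner. Take $H(p)=|p|+|p|^2$ with the convention $\nabla H(0)=0$. Let $f(s)=e^{-s}$ and $V=f(m_0)$, where $m_0$ is a smooth, positive, nonconstant density with $|\nabla m_0|\le m_0$. Testing the two equations of (1) with $m-m_0$ and $u$ gives
$$
0\le\int\big(f(m_0)-f(m)\big)(m-m_0)\le-\int(m+m_0)|\nabla u|^2 .
$$
Hence $\nabla u=0$ and $m=m_0$. The second equation then says $\Delta m_0=0$, a contradiction.

## Appendix A. The defocusing case

The same method proves [6, Theorem 1.4]. For increasing power couplings, larger exponents are now known; see [11] and its references.

**Theorem 6 (Cirant).** *Assume (2), (3), (4) and $\alpha(N-\gamma')<\gamma'$. Then (1), with $V+f(m)$ in place of $V-f(m)$, has a solution on $\mathbb T$.*

*Proof.* Let $M\ge1$; the constants $C$ below do not depend on $M$. Apply Proposition 5 with $h(s)=-f(\min\{s,M\})$ and $K$ as in the proof of Theorem 1. The drift $b=\nabla H(\nabla u)$ satisfies $|b|\le B:=CM^{\alpha/\gamma'}$, where we may take $B\ge1$.

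Put $g=V-h(m)\ge0$. Testing the first equation with $1-m$ and the second with $u$ gives
$$
\int\big(b\cdot\nabla u-H(\nabla u)\big)m+\int H(\nabla u)=\int g\,(1-m)\le\int_{\{m\le1\}}g\le C_V+2C_f .
$$
By (2) and (4), it follows that $\int|b|^{\gamma'}m\le C$.

The assumption on $\alpha$ lets us choose $\delta\in(0,1/\alpha)$ with $\delta\ge N/\gamma'-1$. For $0<s\le1$, Hölder's inequality and (7) give
$$
|\nabla G_s*(bm)|\le\Big(\|m\|_\infty\int\Big(\frac{|z|}{2s}\Big)^{\gamma}G_s\,dz\Big)^{1/\gamma}\big(G_s*(|b|^{\gamma'}m)\big)^{1/\gamma'}\le C\|m\|_\infty^{1/\gamma}s^{-1-\delta/2}.
$$
Use (6) with $t=1$, and split the integral at $\tau=1/(8NB^2)$. On $(0,\tau)$ estimate as in Lemma 3, and on $(\tau,1)$ use the last bound. This gives
$$
\|m\|_\infty\le2^N+\tfrac12\|m\|_\infty+C\|m\|_\infty^{1/\gamma}B^\delta .
$$
Since $\|m\|_\infty\ge1$, we obtain $\|m\|_\infty\le CB^{\delta\gamma'}\le CM^{\alpha\delta}$. As $\alpha\delta<1$, this is at most $M$ for large $M$, and the truncation is inactive. ∎

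## Appendix B. Nonexistence on $\mathbb R^N$

The following is [6, Theorem 1.3], without its assumptions that $u\to+\infty$ and that $\nabla u$ grows at most polynomially. The Pohozaev identity is Cirant's. Cutoff functions shorten the argument and remove those two assumptions.

**Theorem 7.** *Let $H(p)=|p|^\gamma/\gamma$ and $V=0$. Let $f$ satisfy (3), put $F(s)=\int_0^sf$, and assume*
$$
(N-\gamma')\,sf(s)>NF(s)\quad\text{for all }s>0.
$$
*Then (1) has no solution on $\mathbb R^N$ with $u\in C^2$, $m\in W^{1,1}(\mathbb R^N)$ and*
$$
m|\nabla u|^\gamma,\quad m^{\alpha+1},\quad |\nabla u||\nabla m|\in L^1(\mathbb R^N).
$$

*Proof.* Suppose there is one. Put $E=\int m|\nabla u|^\gamma$ and $J=\nabla m+m\nabla H(\nabla u)$. The hypotheses make $J$, $J\cdot\nabla u$, $m\nabla u$, $mf(m)$ and $F(m)$ integrable. The second equation says that $\int J\cdot\nabla\psi=0$ for all $\psi\in C_c^1$. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and set $\chi_R(x)=\chi(x/R)$.

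*Step 1: $\lambda\le0$.* Test the first equation with $\chi_R^{\gamma'}$. Since $f\ge0$, Young's inequality gives
$$
\lambda\int\chi_R^{\gamma'}\le\int\Big(\gamma'|\nabla\chi_R|\,\chi_R^{\gamma'-1}|\nabla u|-\frac1\gamma\chi_R^{\gamma'}|\nabla u|^\gamma\Big)\le\frac1{\gamma'}\int|\gamma'\nabla\chi_R|^{\gamma'} .
$$
So $\lambda\le CR^{-\gamma'}$ for every $R>0$.

*Step 2: energy identities.* Take $\psi=\chi_R\,k\tanh(u/k)$, and let $R\to\infty$ and then $k\to\infty$. This gives $\int J\cdot\nabla u=0$, that is, $\int\nabla u\cdot\nabla m=-E$. Testing the first equation with $m\chi_R$ and letting $R\to\infty$ then gives
$$
E/\gamma'=\lambda+\int mf(m).\tag{9}
$$

*Step 3: Pohozaev identity.* Let $X=x\chi_R$, and sum over repeated indices. We have
$$
\int\big(X_j\,\partial_im\,\partial_{ij}u-\Delta u\;X\cdot\nabla m\big)=\int\big(\partial_iu\,\partial_jm\,\partial_iX_j-\nabla u\cdot\nabla m\,\operatorname{div}X\big).
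$$
For smooth $m$ this is integration by parts, and it extends to $m\in W^{1,1}$ by density. Also, $f(m)=\Delta u-H(\nabla u)-\lambda$ is locally bounded. The chain rule for $F(\min\{m,k\})$, with $k\to\infty$, therefore gives $\nabla F(m)=f(m)\nabla m$.

Test the first equation with $X\cdot\nabla m$ and the second with $X\cdot\nabla u$, and add. By the two facts just noted,
$$
\int\big(\partial_iu\,\partial_jm+J_i\,\partial_ju\big)\partial_iX_j=\int\big(\nabla u\cdot\nabla m+mH(\nabla u)+\lambda m+F(m)\big)\operatorname{div}X .
$$
As $R\to\infty$, $\partial_iX_j\to\delta_{ij}$ pointwise and boundedly. Hence
$$
-E=N\Big(-E/\gamma'+\lambda+\int F(m)\Big).
$$
Eliminating $E$ by (9) yields
$$
\gamma'\lambda=\int\big((N-\gamma')\,mf(m)-NF(m)\big)>0,
$$
which contradicts Step 1. ∎
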